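\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\KL}{\mathrm{KL}}

\title{An iterated colouring protocol and tight bounds for the generalized Russian cards problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deck is dealt out to Alice, Bob and Cath, who receive $a$, $b$ and $c$ cards. The generalized Russian cards problem asks Alice and Bob to learn each other's hands by talking in public, while leaving Cath uncertain about the owner of every card that is not hers. The colouring protocol of Cord\'on-Franco, van Ditmarsch, Fern\'andez-Duque and Soler-Toscano does this in four steps for certain sizes with $c$ of order $a^2$ and $b$ of order $c^2$.

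We show that for every fixed $r\geq2$ and all $a\leq b$, the threshold value of $c$ for an $r$-step solution has order $\min\{a^{\lfloor r/2\rfloor},b\}$. For four steps and $a\ll b\ll a^2$ it is $(1+o(1))b$. We also show that the problem is solvable whenever Alice and Bob each hold a fixed positive fraction of a large deck, so that Cath may hold $99\%$ of the cards. On the other hand, no protocol of any length works if $c\geq2a^2(a+b)$.
\end{abstract}

\section{Introduction}

This article studies how many cards the eavesdropper may hold in the following problem, whose instances are given by a {\em size} $(a,b,c)$.

\paragraph{The generalized Russian cards problem}
\begin{quote}
A known deck of $a+b+c$ cards is dealt face down, $a$ cards to Alice, $b$ to Bob and $c$ to Cath. Alice and Bob then hold a conversation, all of which Cath hears. When it ends, both of them should know the whole deal, and Cath should be unable to name the owner of any card outside her hand. For which sizes is there such a conversation, and how long must it be?
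\end{quote}

As usual, Alice and Bob share no prior secret, their strategy is public, and all three players have unlimited computing power. The security notion is the one that Swanson and Stinson call weak $1$-security \cite{ss1}. The earlier results closest to ours are these.
\begin{enumerate}
\item Two steps suffice when $c=1$ and $a,b>2$ \cite{additive}.
\item Designs and finite geometries give many more two-step solutions \cite{albert,geometric,landerreche,ss1,ss2}. If Alice speaks first, two steps require $c<a-1$ and $c<b$; see \cite{albert,rajsbaum}.
\item The size $(4,4,2)$ can be solved in three steps but not in two \cite{threesteps}.
\item The four-step colouring protocol \cite{colouring} applies when $a$ is a large prime power. It allows $c$ of order $a^{3/2}$ for a deck of $a^3$ cards, and $c$ of order $a^2$ for a deck of $a^4$ cards. Its authors ask whether three steps could do the same.
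\end{enumerate}
We know of no later improvement on the last item, in which $c$ has order $\sqrt b$. Card deals are also used to agree on a secret key, and this is possible when Alice and Bob hold arbitrarily small fractions of a large deck \cite{fpr,fw}. Those protocols, however, give individual cards away.

Our main result, Theorem \ref{main}, is that for each $r\geq2$ there is $\gamma_r>0$ such that, for all $a\leq b$,
\[
\begin{array}{ll}
\text{an $r$-step solution exists if}& c\leq\gamma_r\min\{a^{\lfloor r/2\rfloor},b\},\\[2pt]
\text{and none exists if}& c\geq r\min\{a^{\lfloor r/2\rfloor},b\}.
\end{array}
\]
For four steps this removes the arithmetic conditions of \cite{colouring}, lowers $b$ from order $c^2$ to order $c$, and shows that the order $a^2$ cannot be exceeded. We also find that three steps require $c<2a$, which answers the question above in the negative.

Three further theorems concern protocols whose length is not fixed in advance. Five cards for Alice suffice against any $c$, provided $b$ is large (Theorem \ref{five}). Cath may hold any fixed proportion of a large deck, provided the other two hold fixed positive proportions (Theorem \ref{fraction}). Finally, sizes with $c\geq2a^2(a+b)$ have no solution at all (Theorem \ref{never}).

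Section \ref{model} fixes the model. Section \ref{protocol} presents an iterated version of the colouring protocol, Section \ref{exec} shows that it can be carried out, and Section \ref{params} finds parameters for it. Section \ref{limits} proves the impossibility results. Section \ref{large} treats decks that belong mostly to Cath.

\section{Protocols and security}\label{model}

The deck $D$ has $n=a+b+c$ cards, where $a,b\geq1$. A {\em deal} is a partition $(A,B,C)$ of $D$ into sets of sizes $a,b,c$. A {\em run} is a sequence of announcements. We write $[k]=\{1,\dots,k\}$.

\begin{definition}[Protocol]
An {\em $r$-step protocol} specifies, for each run of length less than $r$, who speaks next and, for each hand of the speaker, a finite set of permitted announcements. Runs of length $r$ are {\em complete}.

The {\em position} after a run is the pair $(\cA,\cB)$, where $\cA$ is the family of hands for which all of Alice's announcements were permitted, and $\cB$ is the corresponding family for Bob. A deal is {\em consistent} with the run if $A\in\cA$ and $B\in\cB$.

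The protocol is {\em executable} if the speaker has a permitted announcement in every deal consistent with an incomplete run.\footnote{The wording in \cite{colouring} asks only for one complete execution per deal. Since the players choose among the permitted announcements at random, we require that they never get stuck. The colouring protocol has this property.}
\end{definition}

We consider only runs with at least one consistent deal.

\begin{definition}[Solution]
A pair of families $(\cA,\cB)$ is {\em informative} if each member of either family is disjoint from at most one member of the other.

It is {\em safe} if, for all disjoint $A\in\cA$, $B\in\cB$ and each $z\in A\cup B$, there is a partition of $A\cup B$ into $A'\in\cA$ and $B'\in\cB$ in which $z$ has changed hands.

A {\em solution} is an executable protocol whose position after every complete run is informative and safe.
\end{definition}

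The intermediate positions of a solution are safe too. Indeed, any consistent deal can be played to the end, and the deals consistent with the complete run are consistent with its initial segments.

We sometimes let the players make and remember private choices. This adds no power. One may simply permit an announcement whenever some private choices for the speaker's hand produce that player's earlier announcements followed by the new one. Every run then has the same consistent deals as before. All our protocols end with one player announcing Cath's hand, which makes them informative.

By {\em Chernoff's bound} we mean that a sum of independent indicator variables with mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$.

\section{The protocol}\label{protocol}

The outline comes from \cite{colouring}. Alice announces that her hand is one of a family of `lines', Bob colours the lines, and Alice announces the colour of her own. We allow the last two steps to be repeated, each time on the lines that remain.

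The difficulty is that Bob's colouring must also be permitted in the other deals that Cath is supposed to consider. In \cite{colouring} this is ensured by requiring it to survive every sequence of exchanges of lines of equal colour. We instead bound a numerical potential, and show that enough exchanges do not increase it.

Fix integers $s\geq2$, $k\geq1$, $u\geq1$ and $2\leq w<a$. An $a$-set $\ell$ is {\em close} to a set $E$ if $|\ell\setminus E|<u+w$.

\begin{definition}[Line system]
A {\em line system} is a family $\cH$ of $a$-subsets of $D$, called {\em lines}, each with a {\em label} $(\chi_1(\ell),\dots,\chi_{s-1}(\ell))\in[k]^{s-1}$, such that:
\begin{enumerate}
\item[(H1)] distinct lines share at most $u$ cards;
\item[(H2)] at most $k$ lines are close to any given set of at most $a+c$ cards;
\item[(H3)] for every label, every set $Z$ with $|Z|\leq a+c+k(u+w)$ and every card $z\notin Z$, more than $sk$ lines with that label contain $z$ and avoid $Z$.
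\end{enumerate}
\end{definition}

\begin{definition}[Potential]
Given $\cH'\subseteq\cH$ and weights $v:\cH'\to\{1,w\}$, the {\em potential} of $E\subseteq D$ is
\[
\Phi_v(E)=\max_{\cL\subseteq\cH'}\Big(\big|E\cap\textstyle\bigcup\cL\big|-\displaystyle\sum_{\ell\in\cL}\big(a-v(\ell)\big)\Big).
\]
\end{definition}

Thus an isolated line is worth its weight, less one for each card it lacks. Balancing points against lines in this way is in the spirit of Hrushovski's predimensions \cite{hrushovski}.

Call $\cL$ {\em optimal} if it attains the maximum and has as few members as possible. Deleting a member of such a family lowers its value. Therefore:
\begin{quote}
$(*)$ If $\cL$ is optimal for $E$, each $\ell\in\cL$ has more than $a-v(\ell)$ cards that lie in $E$ and on no other member of $\cL$.
\end{quote}

Write $\overline C$ for the union of $C$ and all the lines close to $C$. If $|C|=c$, then $|\overline C|\leq c+k(u+w)$ by (H2).

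\begin{lemm}\label{exchange}
Let $A,A'\in\cH'$ be disjoint from $C$. If $v(A)=v(A')$ and $|A'\cap\overline C|\leq1$, then $\Phi_v(C\cup A')\leq\Phi_v(C\cup A)$.
\end{lemm}

\begin{proof}
By $(*)$, an optimal family for $C$ does not contain $A$. Adding $A$ to it shows that $\Phi_v(C\cup A)\geq\Phi_v(C)+v(A)$.

It remains to see that $\Phi_v(C\cup A')\leq\Phi_v(C)+v(A')$. Let $\cL$ be optimal for $C\cup A'$. If $A'\in\cL$, the value of $\cL$ is $v(A')$ plus the value of $\cL\setminus\{A'\}$ for $C$, and we are done. Otherwise, $(*)$ and (H1) give
\[
|\ell\setminus C|\leq|\ell\setminus(C\cup A')|+|\ell\cap A'|<w+u
\]
for every $\ell\in\cL$. Then $\bigcup\cL\subseteq\overline C$, so $\cL$ covers at most one card of $A'$, and its value is at most $\Phi_v(C)+1$.
\end{proof}

Put $k_0=k$ and $k_t=1+\lfloor k_{t-1}/w\rfloor$.

\begin{definition}[Iterated colouring protocol]
Given a line system $\cH$, the protocol has the following $2s$ steps. We write $E=D\setminus B$.
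\begin{enumerate}
\item Alice announces a renaming of the cards under which her hand is a line. The new names are used from now on. Put $\cH_0=\cH$.
\item For $t=1,\dots,s-1$:
\begin{enumerate}
\item Bob announces a colouring $\xi_t:\cH_{t-1}\to[k]$ which differs from $\chi_t$ on at most $k$ lines and satisfies
\begin{equation}\label{bound}
\Phi_{t,i}(E)\leq w+k_{t-1}\qquad\text{for all }i\in[k].
\end{equation}
Here $\Phi_{t,i}$ is the potential on $\cH_{t-1}$ in which lines of colour $i$ have weight $w$ and all others have weight $1$.
\item Alice announces $i_t=\xi_t(A)$. Put $\cH_t=\xi_t^{-1}(i_t)$.
\end{enumerate}
\item Bob finds the line $\ell\in\cH_{s-1}$ contained in $E$ and announces $E\setminus\ell$.
\end{enumerate}
\end{definition}

\begin{theo}\label{sound}
Suppose that $k_{s-2}<w-u$. Then Bob's last announcement is well defined and equals $C$, and every final position is informative and safe.
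\end{theo}

\begin{proof}
We have $A\in\cH_{s-1}$ and $A\subseteq E$. If a second line of $\cH_{s-1}$ lay in $E$, the two together would give
\[
\Phi_{s-1,i_{s-1}}(E)\geq(2a-u)-2(a-w)=2w-u>w+k_{s-2},
\]
contrary to \eqref{bound}. So Bob announces $C$, and the position is informative.

For safety, take a consistent deal $(A,B,C)$ and a card $z\in B$. Bob has departed from the labels on fewer than $sk$ lines in all. By (H3), some line $A'$ not among these has label $(i_1,\dots,i_{s-1})$, contains $z$ and avoids $(\overline C\cup A)\setminus\{z\}$. Put $B'=D\setminus(A'\cup C)$.

The lines $A$ and $A'$ have the same colour in every round. Hence Alice's announcements are permitted for $A'$, and the two lines have equal weight in every $\Phi_{t,i}$. By Lemma \ref{exchange}, all the inequalities \eqref{bound} hold for $C\cup A'$, so Bob's announcements are permitted for $B'$. Thus $(A',B',C)$ is consistent. In this deal $z$ has changed hands, and so has every card of $A$.
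\end{proof}

\section{Executability}\label{exec}

Only Bob's colourings could fail to exist. They do exist because each round divides the bound on the number of disjoint candidates for Alice's hand by about $w$.

\begin{lemm}\label{disjoint}
In any execution that has reached $\cH_t$, the set $E$ contains at most $k_t$ pairwise disjoint lines of $\cH_t$.
\end{lemm}

\begin{proof}
For $t=0$ this follows from (H2). For $t\geq1$, any $j$ such lines give $jw\leq\Phi_{t,i_t}(E)\leq w+k_{t-1}$.
\end{proof}

\begin{theo}\label{criterion}
If a line system exists and $k_{s-2}<w-u$, then the iterated colouring protocol is a $2s$-step solution.
\end{theo}

\begin{proof}
In round $t$, let Bob give distinct colours to the at most $k$ lines of $\cH_{t-1}$ that are close to $E$, and use $\chi_t$ on the rest. Fix a colour $i$ and an optimal family $\cL$ for $\Phi_{t,i}(E)$.

By $(*)$, the members of weight $w$ are close to $E$, so there is at most one of them. Also by $(*)$, the members of weight $1$ lie in $E$ and are pairwise disjoint, so by Lemma \ref{disjoint} there are at most $k_{t-1}$ of them. The value of $\cL$ is at most the sum of its weights, which gives \eqref{bound}. The protocol is therefore executable, and Theorem \ref{sound} applies.
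\end{proof}

As in \cite{colouring}, Bob must be free to use any permitted colouring. The one in this proof only shows that he has a choice available.

\section{Finding suitable parameters}\label{params}

A simple line system already shows that $c$ need not be bounded in terms of $a$.

\begin{theo}\label{five}
For all $a\geq5$ and all $c$, the size $(a,b,c)$ is solvable for every sufficiently large $b$.
\end{theo}

\begin{proof}
Take $u=1$, $w=3$ and $k=\binom{a+c}2$. The numbers $k_t$ decrease until they reach $1$, so we can fix $s$ with $k_{s-2}=1<w-u$.

Choose disjoint $a$-sets of powers of two, more than $sk+a+c+4k$ of them for each label. Identify $D$ with $\mathbb Z_n$, and let the lines be the translates of these sets, with the same labels. For large $n$ the nonzero differences between the chosen powers are distinct modulo $n$, which gives (H1). A line close to $E$ contains two cards of $E$, and these determine it, which gives (H2). Each chosen set has a translate through $z$, and each card of $Z$ lies on at most one line through $z$, which gives (H3).
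\end{proof}

To keep $b$ small we choose the lines at random.

\begin{theo}\label{random}
For each $\varepsilon\in(0,1)$ there is $\gamma>0$ such that $(a,b,c)$ has a $2s$-step solution whenever $s\geq2$,
\begin{equation}\label{range}
1/\gamma\leq a\leq\gamma b,\qquad c\leq\min\{(1-\varepsilon)b,(\gamma a)^s\},
\end{equation}
and
\begin{equation}\label{tech}
n^s\leq\big(n/(a+c)\big)^{\gamma a}.
\end{equation}
After any complete run of this solution, each card outside $C$ belongs to Alice in at least $n^3/2$ consistent deals, and likewise for Bob. Condition \eqref{tech} follows from \eqref{range} if $a$ is large in terms of $s$ and $\varepsilon$.
\end{theo}

\begin{proof}
Put $x=(a+c)/n$. If $\gamma\leq\varepsilon/2$, then $x\leq\frac12-\frac\varepsilon8$, so there is $\delta=\delta(\varepsilon)\in(0,\frac14)$ with $2x\leq x^{4\delta}$. Choose $\eta$ small in terms of $\varepsilon$ and $\delta$, and then $\gamma$ small in terms of $\eta$. Set
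\[
u=\lfloor\eta a\rfloor,\qquad w=2u,\qquad k=\Big\lceil\frac{4(a+c)}{\delta a}\Big\rceil\leq\frac{5(a+c)}{\delta a}\leq n.
\]
By induction $k_t\leq2+k/w^t$. Since $w\geq\gamma a$ and $c\leq(\gamma a)^s$,
\[
k_{s-2}\leq2+5/\delta+5\gamma^2a/\delta<u=w-u.
\]

Choose $N=2^an^{s+4}$ lines and their labels independently and uniformly. By \eqref{tech}, $N\leq2^ax^{-3\gamma a}$ and $s\leq n$. We show that each of (H1)--(H3) fails with probability less than $1/4$.

Two random lines share more than $u$ cards with probability at most $2^a(a/n)^{\eta a}$. As $a/n\leq x$ and $a/n\leq\gamma$, (H1) fails with probability at most
\[
N^22^a(a/n)^{\eta a}\leq\big(8\gamma^{\eta-6\gamma}\big)^a<1/4.
\]

A random line is close to a given $(a+c)$-set with probability at most $\binom a{3u}x^{a-3u}\leq x^{(1-2\delta)a}$. The expected number of close lines is thus at most $(2x)^ax^{-3\delta a}\leq x^{\delta a}$. So (H2) fails with probability at most
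\[
\binom n{a+c}x^{\delta ak}\leq(e/x)^{a+c}x^{4(a+c)}\leq(e/8)^{a+c}<1/4.
\]

A set $Z$ as in (H3) satisfies $|Z|+a\leq(x+15\eta/\delta+\gamma)n\leq n/2$. Hence a random line has the required label, contains $z$ and avoids $Z$ with probability at least $k^{1-s}(a/n)2^{1-a}\geq2n^4/N$. There are at most $n^s2^n$ choices of the label, $z$ and $Z$. By Chernoff's bound each of them is served by at least $n^3$ lines, except with probability $n^s2^ne^{-n^4/4}<1/4$. As $sk\leq n^2$, this gives (H3).

Theorem \ref{criterion} now provides the solution. In the proof of Theorem \ref{sound} there are at least $n^3-sk\geq n^3/2$ choices of $A'$. Starting from a consistent deal in which a given card has one owner, we therefore find $n^3/2$ in which it has the other.

For the last assertion, note that $a+c\leq a^s$. If $n\geq a^{2s}$, then $1/x\geq\sqrt n$, and \eqref{tech} holds once $\gamma a\geq2s$. Otherwise $n^s\leq a^{2s^2}\leq2^{\gamma a}\leq x^{-\gamma a}$ for large $a$.
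\end{proof}

For example, $s=\lceil\log_2n\rceil$ solves all sizes with $c\leq(1-\varepsilon)b$ and $M\log^2b\leq a\leq b/M$, where $M$ depends only on $\varepsilon$.

When $b$ is comparable to $a$, or fewer than four steps are allowed, we use a greedy construction of Gilbert--Varshamov type.

\begin{lemm}\label{two}
There is $\gamma_0>0$ such that two steps suffice whenever $a$ is large, $b\geq a$ and $c\leq\gamma_0a$.
\end{lemm}

\begin{proof}
We build a family of $a$-sets, any two sharing fewer than $a-c$ cards. For each $c$-set $C$ and each $z\notin C$ in turn, we add one member that avoids $C$ and contains $z$, and one that avoids $C\cup\{z\}$.

Let $y=(a+b)/a\geq2$. There are at most $2n\binom nc$ additions, and each has at least $\binom{a+b-1}{a-1}\geq y^{a-1}$ candidates. Each earlier member excludes at most $\binom nc^2$ candidates. Since $n\leq2ay$,
\[
2n\binom nc^3\leq4ay\,(2ey/\gamma_0)^{3\gamma_0a}<y^{a-1}
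\]
for small $\gamma_0$ and large $a$, so the construction succeeds.

Alice announces a renaming that puts her hand in the family. An $(a+c)$-set contains at most one member, so Bob can announce $C$. Safety holds by construction.
\end{proof}

\section{Limits on the parameters}\label{limits}

A {\em cover} of a family is a set that meets all of its members, and $\tau$ denotes the least size of a cover. At the start $\tau(\cA)=b+c+1$. At the end $\tau(\cA)\leq b+1$, because Bob's hand together with one card of Alice's is a cover. The next two lemmas limit how fast such a descent can be. In both, $(\cA,\cB)$ is a safe pair of non-empty families.

\begin{lemm}\label{cover}
We have $\tau(\cB)<\tau(\cA)+a$ and $\tau(\cA)<\tau(\cB)+b$.
\end{lemm}

\begin{proof}
Let $T$ be a least cover of $\cA$. By minimality, some $A\in\cA$ meets $T$ in a single card $z$. If some $B\in\cB$ avoided $T\cup A$, every member of $\cA$ inside $A\cup B$ would contain $z$, contradicting safety. So $T\cup A$ covers $\cB$. The second inequality is symmetric.
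\end{proof}

\begin{lemm}\label{tokens}
If there are pairwise disjoint sets $A_1,\dots,A_k\in\cA$ and $B\in\cB$, then $\tau(\cB)>k$.
\end{lemm}

\begin{proof}
Let $|T|\leq k$, and choose such sets with $|B\cap T|$ least. Suppose that $z\in B\cap T$. Then some $A_i$ avoids $T$. By safety we can repartition $A_i\cup B$ so that $z$ goes to Alice. The $k+1$ sets remain disjoint and $|B\cap T|$ decreases, a contradiction. Hence $T$ does not cover $\cB$.
\end{proof}

\begin{theo}\label{steps}
Let $r\geq2$ and $s=\lfloor r/2\rfloor$. If $(a,b,c)$ has an $r$-step solution, then
\[
c<f(s):=\min\{2a^s,\ 2a+(s-1)(a+b)\}.
\]
\end{theo}

\begin{proof}
A {\em turn} is a maximal sequence of consecutive announcements by one player. We claim that if a turn of Alice begins with $\tau(\cB)>f(j)$, where $j\geq1$, then some continuation has at least $2j+2$ turns, counting this one.

Let Alice finish her turn, reaching $(\cA,\cB)$, and put $k=\lfloor(\tau(\cB)-1)/a\rfloor\geq2$. Lemma \ref{cover} gives $\tau(\cA)>(k-1)a$, so we can greedily pick disjoint $A_1,\dots,A_k\in\cA$. Some $B\in\cB$ avoids them all, since $ka<\tau(\cB)$. The position is not informative, so a turn of Bob follows. Let him play it with the hand $B$, reaching $(\cA,\cB')$. This is still not informative, so a turn of Alice follows. By the two lemmas,
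\[
\tau(\cB')>k\qquad\text{and}\qquad\tau(\cB')>\tau(\cB)-a-b.
\]
If $j\geq2$, one of these gives $\tau(\cB')>f(j-1)$, and we apply induction. If $j=1$, safety provides $B'\in\cB'$ with $B'\neq B$ and $B'\subseteq A_1\cup B$. Let Alice play her turn with $A_2$. This hand is disjoint from both $B$ and $B'$, so a fourth turn is needed. The claim is proved.

Suppose now that $c\geq f(s)$. Alice must speak at some point, since $c\geq1$. Until she does, $\tau(\cA)=b+c+1$, so $\tau(\cB)>c$ by Lemma \ref{cover}. The claim yields $2s+2>r$ turns, which is impossible.
\end{proof}

In particular three steps require $c<2a$. We can now combine the two directions.

\begin{theo}\label{main}
Let $r\geq2$ and $s=\lfloor r/2\rfloor$. There is $\gamma_r>0$ such that, for all $a\leq b$, the size $(a,b,c)$
\begin{enumerate}
\item has an $r$-step solution if $c\leq\gamma_r\min\{a^s,b\}$;
\item has no $r$-step solution if $c\geq r\min\{a^s,b\}$.
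\end{enumerate}
Moreover, if $a=o(b)$ and $b=o(a^2)$, the largest $c$ with a four-step solution is $(1+o(1))b$, and the same holds for five steps.
\end{theo}

\begin{proof}
The second item follows from Theorem \ref{steps}, as $f(s)\leq\min\{2a^s,2sb\}$.

For the first, the case $c=0$ is trivial, so by taking $\gamma_r$ small we may assume that $a$ is large. Let $\gamma$ be given by Theorem \ref{random} for $\varepsilon=1/2$. If $s\geq2$ and $a\leq\gamma b$, that theorem applies. Otherwise $\min\{a^s,b\}\leq a/\gamma$, and Lemma \ref{two} applies. Shorter solutions can be padded with empty announcements.

For the last statement take $s=2$. For each fixed $\varepsilon$, Theorem \ref{random} eventually covers all $c\leq(1-\varepsilon)b$, while Theorem \ref{steps} requires $c<b+3a$.
\end{proof}

Theorem \ref{steps} leaves room for every size to be solved by a long enough protocol. The next result excludes this.

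\begin{theo}\label{never}
If $c\geq2a^2(a+b)$, then $(a,b,c)$ has no solution of any length.
\end{theo}

\begin{proof}
Put $q=a^2(a+b)$. Suppose there is a solution, and let $(\cA_t,\cB_t)$ be the positions along a complete run. Let $h$ be the first time at which $\tau(\cA_h)\leq q+a+b$. Then $h\geq1$, and step $h$ is Alice's. Lemma \ref{cover} gives $\tau(\cB_h)=\tau(\cB_{h-1})>q+a$, and then $\tau(\cA_h)>q$. Let $I$ be the complement of a least cover of $\cA_h$. It contains no member of $\cA_h$, and $|I|\geq c-q\geq q$.

Consider any set $K$ with $|K|\leq q-a(a+b)$, and times $t\leq h$. Let $\cA^K_t$ and $\cB^K_t$ consist of the members of $\cA_t$ and $\cB_t$ that avoid $K$. They form a safe pair, and both have $\tau>a+b$. Let $\alpha_t$ and $\beta_t$ be the largest numbers of cards of $I$ in a member of $\cA_t^K$ and of $\cB_t^K$. Let $\cA^*_t$ and $\cB^*_t$ be the subfamilies attaining these maxima. This pair is also safe, since repartitioning $A\cup B$ preserves $|A\cap I|+|B\cap I|$. Note that $(\alpha_0,\beta_0)=(a,b)$ and $\alpha_h<a$.

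{\em Claim 1: $\alpha_h\geq1$.} Each member of $\cA_t^K$ or $\cB_t^K$ is disjoint from some member of the other family. By safety, the two families have the same union. Only one of them changes at each step, so this union remains $D\setminus K$, which meets $I$.

{\em Claim 2: $\tau(\cA^*_h)\leq a(a+b)$.} At the first time when $(\alpha_t,\beta_t)\neq(a,b)$, exactly one of the two numbers has dropped. So all members of one of $\cA^*_t,\cB^*_t$ lie inside $I$, while each member of the other has a card outside $I$. Such a card cannot change hands. By safety there are no disjoint pairs, and hence $\tau(\cA_t^*)\leq b$. From then on $\cA_t^*$ can only shrink, except when $\alpha_t$ drops. By Claim 1 this happens at most $a-1$ times. At such a step $\cB^*_t$ is unchanged, so by Lemma \ref{cover} the number $\tau(\cA^*_t)$ rises by less than $a+b$. This proves the claim.

Now start with $K=\varnothing$, and repeatedly add to $K$ a least cover of the current $\cA^*_h$. Each addition lowers $\alpha_h$. After at most $a-1$ additions we have $\alpha_h=0$, while $|K|\leq(a-1)a(a+b)=q-a(a+b)$ by Claim 2. This contradicts Claim 1.
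\end{proof}

\section{When Cath holds most of the deck}\label{large}

The protocols so far need $c<b$. We now show that $c/(a+b)$ can be arbitrarily large. The players pass to a smaller deck in which their cards are denser, and solve the problem there. They then use the outcome as a secret key to deal with their remaining cards.

The induction needs a slightly wider setting. A {\em game} has a deck of $n$ cards divided into one or two {\em piles}, and prescribes how many cards each player receives from each pile. Once Cath's cards have been announced, the set $\cK$ of consistent deals is public. Its members all have the same $A\cup B$, and Alice and Bob know which one was dealt. We call them {\em keys}. A {\em target} is a condition `$z\in A$' or `$z\in B$' for a card $z\in A\cup B$. The {\em distance} between two keys is the number of cards whose owners differ.

\begin{definition}[Ample solvability]
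A class of games is {\em amply solvable} if every sufficiently large game in it has an executable protocol of $O(1)$ steps, ending with the announcement of Cath's cards, with the following property. For every complete run, key $\kappa$ and target, at least $\exp(\Omega(n^{2/3}\log n))$ keys within distance $O(n^{2/3})$ of $\kappa$ satisfy the target. The implied constants depend only on the class.
\end{definition}

Such a protocol is in particular a solution.

\subsection{Masking}

Suppose that the players have obtained a key $\kappa\in\cK$ from some of their cards, and that their other cards form the sets $P$ and $Q$. A {\em move} is a pair of sets $g=(g_1,g_2)$. It turns $P$ and $Q$ into
\[
P^*=(P\setminus g_1)\cup g_2,\qquad Q^*=(Q\setminus g_2)\cup g_1.
\]
The protocol assigns a move $g_\kappa$ to every $\kappa\in\cK$. It also gives each player a test of whether the move is {\em acceptable}, depending on the key and on that player's cards. Alice's test includes $g_1\subseteq P$, Bob's includes $g_2\subseteq Q$, and the empty move is always acceptable.

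To {\em mask} their hands, Alice and Bob each name a key. A player who finds the move of the true key unacceptable must name the true key. Otherwise any key may be named. The moves of the named keys are replaced by the empty move, and each player then privately applies the move of the true key to compute $P^*$ or $Q^*$.

Any deal whose key was not named, and whose move is acceptable to both players, is consistent with these two announcements. This is the property we use. Our first application combines it with the device of Fischer, Paterson and Rackoff \cite{fpr}, in which a pair of cards, one held by each player, yields a secret bit.

\begin{lemm}\label{base}
Fix $\lambda\in(1/2,1)$ and $\eta>0$. Consider games with two piles $X,Y$ of $m$ cards each. Alice receives $\alpha\geq\lambda m$ cards of $X$ and $\beta\geq\eta m$ of $Y$. Bob receives $j=\lceil m^{2/3}\rceil$ cards of $X$ and $\alpha$ of $Y$. This class is amply solvable.
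\end{lemm}

\begin{proof}
For large $m$, Theorem \ref{random} applies to the pile $X$, with $s=2$ and the roles of the players exchanged. It yields a set $\cK$ in which each target is satisfied by at least $m^3/2$ keys.

As moves we use the empty move and the swaps of two cards of $Y$, at most $m^2$ in all. Assign them to the keys so that, for each target and each move, at least three keys satisfy the target and carry that move. By Chernoff's bound, a random assignment does this. A move is acceptable to a player who holds the card to be given up, if there is one.

The players mask their hands in $Y$. Bob announces disjoint pairs of cards of $Y$ that cover $Y\setminus Q^*$, each containing exactly one card of $Q^*$. He can do so because $\alpha\geq m/2$. Alice announces the $\beta$ pairs that meet $P^*$. Bob now knows $P^*$, undoes the move, and announces Cath's cards.

Choose any $j$ of Alice's $\beta$ pairs, and interchange the owners within each of them. The resulting masked hands $(P',Q')$ permit the same announcements. For a target in $X$, combine $(P',Q')$ with an unnamed key that satisfies the target and carries the empty move. For a target in $Y$, take hands that satisfy it and differ from $(P',Q')$ by at most one swap. Combine them with an unnamed key whose move turns them into $(P',Q')$.

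In either case we obtain a consistent deal that satisfies the target, at distance at most $4j+4$ from the true one. This deal determines $(P',Q')$. So there are at least $\binom\beta j=\exp(\Omega(m^{2/3}\log m))$ such deals.
\end{proof}

\subsection{Passing to a denser deck}

Let $\KL(x\|p)=x\ln\frac xp+(1-x)\ln\frac{1-x}{1-p}$. We use Hoeffding's inequality for sampling without replacement \cite{hoeffding}: if $|F|\geq pn$, $x<p$ and $S$ is a random $m$-subset of $D$, then $|S\cap F|\leq xm$ with probability at most $e^{-m\KL(x\|p)}$.

Call $p'\in(p,1)$ {\em reachable} from $p$ if $\KL(p'\|p)<\KL(0\|p)$. Informally, a hand of density $p$ is then more likely to have density $p'$ in a random set than to miss that set.

\begin{lemm}\label{sampler}
Let $p'$ be reachable from $p$. There is $\delta\in(0,p/5)$ such that, for every sufficiently small $\rho>0$, there is an integer $t$ with the following property. For large $n$ and $m=\lfloor\rho n\rfloor$, some family $\cS$ of $m$-subsets of $D$ satisfies, for every $F\subseteq D$ with $|F|\geq pn$:
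\begin{enumerate}
\item[(S1)] distinct members of $\cS$ share at most $\delta m$ cards;
\item[(S2)] at most $t$ members $S$ are {\em thin} for $F$, meaning that $|S\cap F|<5\delta m$;
\item[(S3)] at least $n$ members $S$ have $|S\cap F|\geq(p'+2\delta)m$.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose $\delta$ and $\mu$ with $p'+2\delta<1$ and
\[
\KL(p'+2\delta\|p)<\mu<\KL(5\delta\|p).
\]
Take $N=\lceil e^{\mu m}\rceil$ independent random $m$-sets. Then (S1) fails with probability at most $N^22^m\rho^{\delta m}$, which is $o(1)$ for small $\rho$.

For the rest it suffices to treat $|F|=\lceil pn\rceil$. The expected number of thin sets is $e^{-\Omega(n)}$. So for a large constant $t$, more than $t$ are thin with probability $o(2^{-n})$.

With $i=\lceil(p'+2\delta)m\rceil$, the probability that $|S\cap F|=i$ is at least $\binom mi(p-2\rho)^i(1-p-2\rho)^{m-i}$. For small $\rho$, Stirling's formula shows that this exceeds $e^{-\mu'm}$ for some $\mu'<\mu$. The expected number of sets in (S3) is therefore exponential in $n$, and by Chernoff's bound (S3) fails for $F$ with probability $o(2^{-n})$. A union bound over $F$ finishes the proof.
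\end{proof}

Let $\mathcal G(p,\eta)$ be the class of games in which Alice and Bob each receive at least $pn$ cards in all, and at least $\eta n$ from each pile. Call $p$ {\em good} if $\mathcal G(p,\eta)$ is amply solvable for every $\eta>0$.

\begin{prop}\label{step}
Let $p'$ be reachable from $p$. If $p'>1/2$, or if $p'/2$ is good, then $p$ is good.
\end{prop}

\begin{proof}
Take a large game in $\mathcal G(p,\eta)$, and fix $\cS$ as in Lemma \ref{sampler}, with $\rho\leq\eta/6$. Put
\[
T=2t+2,\qquad\sigma=\lfloor\delta m/(3T)\rfloor,\qquad q=\lceil n/\sigma\rceil.
\]
Then $q=O(1)$ and $\sigma=\Omega(n)$, so we may assume $q<\sigma$. For each $S\in\cS$, fix a chain $D=S_0\supseteq S_1\supseteq\dots\supseteq S_q=S$ in which consecutive sets differ by at most $\sigma$ cards.

A {\em claim of depth $i$} on $S$ is a list of $3\sigma$ {\em slots}: one of type $S_h$ for each $h<i$, and $3\sigma-i$ of type $S_i$. A slot may be filled by any card belonging to its type. Each player maintains one claim on each $S\in\cS$. A set $F$ {\em supports} a player's claims if, for any $T$ or fewer of them, all their slots can be filled by distinct cards of $F$. Supporting deeper claims implies supporting shallower ones. Since $T$ claims have at most $\delta m$ slots, and $S$ is contained in all the sets $S_h$, greedy filling gives the following.
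\begin{quote}
$(\dagger)$ Suppose that the claims on the members of $\cL\subseteq\cS$ can be filled simultaneously from $F$, and that $|F\cap S|\geq\delta m$ for all $S\notin\cL$. Then $F$ supports the claims.
\end{quote}

\medskip\noindent{\em Stage 1: deepening the claims.}
Initially all members of $\cS$ are {\em active} and all claims have depth $0$. Every hand supports these. For $i=1,\dots,q$, first Alice and then Bob retires at most $t$ active sets, and raises his or her claims on the remaining active sets to depth $i$. Such an announcement is permitted if the speaker's hand supports the resulting claims.

Retiring exactly the active sets that are thin for one's hand is always permitted. Indeed, the claims on the at most $t$ thin sets do not change, so $(\dagger)$ applies. At the end only $O(1)$ sets have been retired. On an active set both claims have depth $q$. On a retired set Alice's depth equals Bob's or exceeds it by one.

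\medskip\noindent{\em Stage 2: the inner game.}
Put $\alpha=\lceil p'm\rceil$. Alice privately chooses an active set $X$ and an $\alpha$-set $A_X\subseteq A\cap X$ such that $A\setminus A_X$ supports her claims. She announces $X$. To see that she can, take an active $X$ as in (S3), fill the claims on $X$ and on her thin sets, and choose $A_X$ among the unused cards. By (S1), every other set keeps at least $4\delta m$ of her cards, so $(\dagger)$ applies. In the same way Bob chooses an active $Y\neq X$ and an $\alpha$-set $B_Y\subseteq B\cap Y$, and announces $Y$.

Put $\beta=\sigma$. Put $\beta'=\lceil m^{2/3}\rceil$ if $p'>1/2$, and $\beta'=\sigma$ otherwise. The {\em reduced} claims are obtained by deleting $\beta$ of the deepest slots from Alice's claim on $Y$, and $\beta'$ of the deepest slots from Bob's claim on $X$. Every claim still has more than $\sigma$ deepest slots.

Alice privately chooses a $\beta$-set $A_Y\subseteq(A\setminus A_X)\cap Y$ such that $P=A\setminus(A_X\cup A_Y)$ supports her reduced claims. For instance, she may fill the unreduced claims on $X$, $Y$ and her thin sets from $A\setminus A_X$, and take the cards in the deleted slots. Every other set keeps at least $3\delta m$ cards of $P$, so $(\dagger)$ applies again. Likewise Bob chooses a $\beta'$-set $B_X\subseteq(B\setminus B_Y)\cap X$, leaving a set $Q$.

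The players now play the {\em inner game}, whose piles are disjoint copies of $X$ and $Y$, with the hands $(A_X,A_Y)$ and $(B_X,B_Y)$. It belongs to an amply solvable class, by Lemma \ref{base} if $p'>1/2$, and because $p'/2$ is good otherwise. They obtain a set $\cK$ of keys and a true key $\kappa$. All keys distribute the same cards, and these are copies of distinct cards of $D$, which we call {\em inner}. Let $d=O(n^{2/3})$ be an integer bounding the distance in the definition of ample solvability.

Call $(\kappa',P',Q')$ a {\em valid state} if $\kappa'\in\cK$, the sets $P',Q'$ contain no inner cards and support the respective reduced claims, and together with $\kappa'$ they form a deal of the original game. Every valid state is consistent with Stages 1 and 2. For in such a state Alice's new set $A_Y$ fills her deleted slots, so her hand without the new $A_X$ supports her unreduced claims and all her earlier ones. The same holds for Bob.

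\medskip\noindent{\em Modifying a valid state.}
Let $(\kappa^*,P^*,Q^*)$ be valid, and let $\kappa'\in\cK$ be within distance $d$ of $\kappa^*$. Optionally, let a card $z\in P^*\cup Q^*$ be given. We construct valid states with key $\kappa'$ in which $z$ has changed hands.

Let $\cL$ consist of $X$, $Y$ and the sets that are thin for either full hand of the given state, so that $|\cL|\leq T$. Fill the reduced claims on $\cL$ from $P^*$ and from $Q^*$. Call the unused cards of $P^*\cup Q^*$ {\em free}. Each player has at least $\eta n-3m\geq\eta n/2$ free cards in each pile of the original game. Now do the following.
\begin{enumerate}
\item Replace $\kappa^*$ by $\kappa'$.
\item If $z$ is free, transfer it to the other player. If $z$ fills a slot, exchange it with a card in a slot of the same type in the other player's claim on the same set $S$. Such a slot exists unless $z$ fills a slot of Alice of type $S_i$ and Bob's claim has depth $i-1$. In that case Bob has more than $\sigma$ slots of type $S_{i-1}$. One of them holds a card of $S_i$, and we exchange $z$ with that card.
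\item For each of the at most $d+2$ cards that have changed hands, transfer a further free card of the same pile in the opposite direction.
\end{enumerate}
The numbers of cards in each pile are restored, and the claims on $\cL$ remain filled. A set outside $\cL$ had at least $3\delta m$ cards in each of $P^*$ and $Q^*$, and has lost $o(m)$ of them. By $(\dagger)$, the resulting state $(\kappa',P',Q')$ is valid. We call the move that turns $(P',Q')$ back into $(P^*,Q^*)$ a {\em return move}. It involves at most $d+4$ cards.

Generate a random move by choosing $|g_1|$ and $|g_2|$ uniformly from $\{0,\dots,d+4\}$, and then drawing the two sets independently, one card at a time. To obtain a return move for the given data, at most two draws must give prescribed cards, and every other draw has at least $\eta n/3$ suitable outcomes. So the probability of a return move is at least
\begin{equation}\label{return}
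(d+5)^{-2}n^{-2}(\eta/3)^{d+2}=\exp(-O(n^{2/3})).
\end{equation}

Assign independent random moves to the keys. Fix a valid state $(\kappa^*,P^*,Q^*)$ and a target for the corresponding deal. If the target concerns an inner card, consider the keys within distance $d$ of $\kappa^*$ that satisfy it, and use no $z$. Otherwise consider all keys within distance $d$, and let $z$ be the card of the target if its owner has to change. In both cases there are $\exp(\Omega(n^{2/3}\log n))$ keys.

By \eqref{return} and Chernoff's bound, $\exp(\Omega(n^{2/3}\log n))$ of these keys receive a return move, except with probability less than $e^{-n^2}$. There are only $2^{O(n)}$ valid states and targets. So some assignment works for all of them, and we fix one. It depends only on the public run.

\medskip\noindent{\em Stage 3: the remaining cards.}
The players mask $P$ and $Q$. A move $g$ is acceptable to a player at the key $\kappa$ if
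\begin{enumerate}
\item the player holds the cards to be given up, and the masked hand supports that player's reduced claims; and
\item there is $\kappa^*\in\cK$ within distance $d$ of $\kappa$ such that the change from $\kappa$ to $\kappa^*$, together with $g$, transfers equally many cards of each pile in each direction.
\end{enumerate}
The second condition depends only on $\kappa$ and $g$. Alice announces $P^*$. Bob undoes the move and announces Cath's cards.

The move actually applied is acceptable to both players. Hence there is a valid state $(\kappa^*,P^*,Q^*)$ within distance $O(d)$ of the true deal. Given a target, the chosen assignment provides $\exp(\Omega(n^{2/3}\log n))$ valid states $(\kappa',P',Q')$, with distinct keys, that satisfy the target and for which $g_{\kappa'}$ is the return move. That move is acceptable to both players, with witness $\kappa^*$, and it produces the masked hands $P^*,Q^*$. Apart from the at most two whose keys were named, these states are therefore consistent with the whole run. They all lie within distance $O(d)$ of the true deal.

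The protocol has $2q+6$ steps besides those of the inner game, so $\mathcal G(p,\eta)$ is amply solvable.
\end{proof}

Using both $X$ and $Y$ halves the density. The induction makes progress because more than twice the original density is reachable.

\begin{theo}\label{fraction}
For every $\varepsilon>0$ there are $r$ and $n_0$ such that $(a,b,c)$ has an $r$-step solution whenever $n=a+b+c\geq n_0$ and $a,b\geq\varepsilon n$.
\end{theo}

\begin{proof}
Let $0<p<1/2$ and $y=1-2p$. By strict concavity of the logarithm,
\begin{align*}
\KL(2p\|p)-\KL(0\|p)&=(1-y)\ln(1+y)+y\ln y\\
&<\ln\big((1-y)(1+y)+y^2\big)=0.
\end{align*}
So $2p$ is reachable from $p$. Reachability is an open condition. In particular some $p'>1/2$ is reachable from $1/4$, and $1/4$ is good by Proposition \ref{step}.

Let $p_0$ be the infimum of the good numbers. Every larger number is good. If $p_0>0$, there are $p<p_0$ and $p'>2p_0$ with $p'$ reachable from $p$. Then $p'/2$ is good, and hence so is $p$, a contradiction. Thus $p_0=0$, and the theorem follows by considering the one-pile games in $\mathcal G(\varepsilon,\varepsilon)$.
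\end{proof}

\section{Conclusions and further research}

For each fixed number of steps, we have determined up to a constant factor how many cards Cath may hold. We have not tried to optimize the constants. Theorems \ref{five} and \ref{fraction}, together with Theorem \ref{steps}, also show that no fixed number of steps suffices for all solvable sizes, even when $a=5$ or when $a=b$.

We have not determined the threshold for protocols of unrestricted length. Let $c^*(a,b)$ be the largest solvable $c$. Our results give $c^*(a,a)/a\to\infty$ and $c^*(a,a)<4a^3$, and the true order remains open. For fixed $a\geq5$ they give $c^*(a,b)\to\infty$ and $c^*(a,b)=O(b)$, and we do not know whether the growth is linear.

Two other questions remain. Our line systems are mostly random and large, so explicit and efficient versions would be of interest. Also, weak security lets Cath become very confident about some cards, especially in Section \ref{large}. The impossibility results hold for stronger notions of security as well, but we do not know how much of the solvable range survives under the almost-perfect security of \cite{landerreche}.

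\begin{thebibliography}{99}

\bibitem{albert} M.~H. Albert, R.~E.~L. Aldred, M.~D. Atkinson, H.~van Ditmarsch and C.~C. Handley. Safe communication for card players by combinatorial designs for two-step protocols. {\em Australasian Journal of Combinatorics}, 33:33--46, 2005.

\bibitem{additive} A.~Cord\'on-Franco, H.~van Ditmarsch, D.~Fern\'andez-Duque, J.~J. Joosten and F.~Soler-Toscano. A secure additive protocol for card players. arXiv:1111.0156.

\bibitem{colouring} A.~Cord\'on-Franco, H.~van Ditmarsch, D.~Fern\'andez-Duque and F.~Soler-Toscano. A colouring protocol for the generalized Russian cards problem. arXiv:1207.5216.

\bibitem{geometric} A.~Cord\'on-Franco, H.~van Ditmarsch, D.~Fern\'andez-Duque and F.~Soler-Toscano. A geometric protocol for cryptography with cards. arXiv:1301.4289.

\bibitem{threesteps} H.~van Ditmarsch and F.~Soler-Toscano. Three steps. In {\em Computational Logic in Multi-Agent Systems (CLIMA XII)}. Springer, 2011.

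\bibitem{fpr} M.~J. Fischer, M.~S. Paterson and C.~Rackoff. Secret bit transmission using a random deal of cards. Technical Report YALEU/DCS/TR-792, Yale University, 1990.

\bibitem{fw} M.~J. Fischer and R.~N. Wright. An efficient protocol for unconditionally secure secret key exchange. In {\em Proceedings of the Fourth ACM--SIAM Symposium on Discrete Algorithms}, 1993.

\bibitem{hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. {\em Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{hrushovski} E.~Hrushovski. A new strongly minimal set. {\em Annals of Pure and Applied Logic}, 62:147--166, 1993.

\bibitem{landerreche} E.~Landerreche and D.~Fern\'andez-Duque. A case study in almost-perfect security for unconditionally secure communication. arXiv:1506.04188.

\bibitem{rajsbaum} S.~Rajsbaum. A distributed computing perspective of unconditionally secure information transmission in Russian cards problems. arXiv:2009.13644.

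\bibitem{ss1} C.~M. Swanson and D.~R. Stinson. Combinatorial solutions providing improved security for the generalized Russian cards problem. arXiv:1207.1336.

\bibitem{ss2} C.~M. Swanson and D.~R. Stinson. Additional constructions to solve the generalized Russian cards problem using combinatorial designs. {\em Electronic Journal of Combinatorics}, 21(3):P3.29, 2014.

\end{thebibliography}

\end{document}
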